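\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{The critical exponent for blow-up in Keller--Segel systems\\
with nonlocal logistic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bian, Chen and Latos proved that the solutions of
\begin{equation}\tag{$\star$}
  \begin{cases}
    u_t=\Delta u-\nabla\cdot(u\nabla v)+u^\alpha\bigl(1-\intom u^\beta\bigr),\\
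    0=\Delta v-\kappa v+u,
  \end{cases}
\end{equation}
posed in $\R^n$ ($\kappa=0$) or in a bounded domain ($\kappa=1$) with $n\ge3$ and $\alpha>1$,
are global and bounded if
\[
  \beta>\beta_c:=\max\Bigl\{\frac{n+4}{2}-\alpha,\ \frac n2(\alpha-1)\Bigr\}.
\]
We show that $\beta_c$ is critical: in $\R^n$ and in balls, finite-time blow-up occurs for every
$\beta\in[1,\beta_c)$. For $\alpha<2$ our result extends to $n=2$. For $1<\alpha<2$ and $n\ge3$ it
also covers $\beta=\beta_c$, provided the nonlocal term carries a small coefficient.
In $\R^n$ we moreover obtain blow-up for $\alpha>1+\frac{2\beta}{n}$ and every sensitivity
$u^\sigma$, $\sigma\ge1$, which proves a conjecture of the same authors.

The proofs rest on quantitative forms of the inequality between $u$ and its mean over balls.
They are propagated by the maximum principle and control $\intom u^\beta$ up to the blow-up time.

\smallskip\noindent
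\textbf{Key words:} chemotaxis; finite-time blow-up; nonlocal source; critical exponent\\
\textbf{MSC (2020):} 35B44 (primary); 35B33, 35B50, 35K57, 92C17 (secondary)
\end{abstract}

\section{Introduction}

A basic question about chemotaxis systems is how much degradation is needed to stop aggregation.
The parabolic--elliptic Keller--Segel system
\[
  u_t=\Delta u-\nabla\cdot(u\nabla v)+f,\qquad 0=\Delta v-v+u,
\]
and its close relatives have exploding solutions in all dimensions $n\ge2$ if $f=0$ \cite{JL,Nagai}.
For \emph{local} sources $f=\lambda u-\mu u^\alpha$, the decisive exponent is $\alpha=2$.
Quadratic degradation with $\mu>\frac{n-2}{n}$ enforces boundedness \cite{TW}, whereas Winkler
\cite{W11,W18} found blow-up for certain $\alpha>1$. For the J\"ager--Luckhaus variant,
Fuest \cite{Fuest} reached all $\alpha\in(1,2)$ if $n\ge4$, and $\alpha=2$, $\mu<\frac{n-4}{n}$ if $n\ge5$.
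More recent blow-up results concern quadratic degradation in $\R^3$ \cite{LWZ}
and the fully parabolic system \cite{FLM}.

If the cells compete for a common resource, the death rate is \emph{nonlocal} (see \cite{NT}).
Bian, Chen and Latos \cite{BCL1,BCL2} studied, with $\lambda=\mu=1$, the model
\begin{equation}\label{prob}
  \begin{cases}
    u_t=\Delta u-\nabla\cdot(u^\sigma\nabla v)+u^\alpha\bigl(\lambda-\mu\intom u^\beta\bigr)
      &\text{in }\Omega\times(0,\tmax),\\
    0=\Delta v-\kappa v+u &\text{in }\Omega\times(0,\tmax),\\
    u(\cdot,0)=u_0 &\text{in }\Omega.
  \end{cases}
\end{equation}
We consider it in the following two settings.
\begin{itemize}
  \item[(A)] $\Omega=\R^n$, $\kappa=0$, and $v$ is the Newtonian potential of $u$, as in \cite{BCL2}.
  \item[(B)] $\Omega=B_R(0)\subset\R^n$, $\kappa=1$, $\sigma=1$, and $\partial_\nu u=\partial_\nu v=0$
  on $\partial\Omega$, as in \cite{BCL1} (where general smooth bounded domains are allowed).
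\end{itemize}
For $n\ge3$, $\sigma\ge1$ and $\alpha,\beta>1$, the main theorems of \cite{BCL1,BCL2} state that
solutions with nonnegative, sufficiently regular data are global and bounded if
\begin{equation}\label{eq:bcl}
  \sigma+1\le\alpha<1+\frac{2\beta}{n}
  \qquad\text{or}\qquad
  \alpha<\sigma+1<\frac{2(\alpha+\beta)+n}{n+2}.
\end{equation}
Boundedness has since been established for the fully parabolic system \cite{CDFV} and for several
further variants \cite{CLZ,DFV,LV}. Whether \eqref{eq:bcl} is needed was left open.
The remark following the main theorem of \cite{BCL1} asks if blow-up is possible for $\beta\le\frac n2$,
and the introduction of \cite{BCL2} conjectures blow-up for $\alpha-1>\frac{2\beta}{n}$.
We are not aware of any previous blow-up result for \eqref{prob} with $\mu>0$.

\paragraph{Main results.}
Our first theorem concerns $\alpha<2$, where blow-up is caused by aggregation.
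It includes the range $\beta>\frac n2$, in which the death rate $\mu\intom u^\beta$
of the solutions we construct is itself unbounded.

\begin{theorem}\label{th:1}
Assume (A) or (B), and let $\sigma=1$, $\beta\ge1$, $\lambda\ge0$. Suppose that
\begin{subequations}\label{eq:cond}
\begin{alignat}{4}
  n&\ge2,\quad&\alpha&\in[1,2),\quad&\alpha+\beta&<\tfrac{n+4}{2},\quad&\mu&>0\label{eq:sub}\\
  \text{or}\qquad
  n&\ge3,\quad&\alpha&\in(1,2),\quad&\alpha+\beta&=\tfrac{n+4}{2},\quad&\mu&\in(0,\mu_0),\label{eq:crit}
\end{alignat}
\end{subequations}
where $\mu_0=\mu_0(n,\alpha)>0$ is given by Lemma~\ref{lm:n3}. Let $m_0>0$, with $m_0>8\pi$ if $n=2$.
Then there is a nonnegative radial $u_0\in C_c^\infty(\Omega)$ with $\intom u_0=m_0$ such that
the solution of \eqref{prob} satisfies $\tmax<\infty$ and $u(0,t)\to\infty$ as $t\nearrow\tmax$.
If $n\ge3$, then $1\le(\tmax-t)\,u(0,t)\le4n$ for all $t\in[0,\tmax)$.
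\end{theorem}

The smallness of $\mu$ in \eqref{eq:crit} cannot be dropped, see Proposition~\ref{pr:large}.
Our second theorem concerns blow-up caused by the growth term. In setting (A), it proves the conjecture
from \cite{BCL2}.

\begin{theorem}\label{th:2}
Let $\lambda,\mu>0$, $\beta\ge1$ and $\alpha>1+\frac{2\beta}{n}$.
Assume either (A) with $n\ge2$ and $\sigma\ge1$, or (B) with $n\ge3$ and $\alpha\ge2$.
Then there is a smooth, positive, integrable and radially nonincreasing $u_0$
for which the solution of \eqref{prob} blows up in finite time.
\end{theorem}

Together, these theorems show that \eqref{eq:bcl} is optimal for $\sigma=1$, up to equality.

\begin{cor}\label{cor}
Assume (A) or (B), and let $n\ge3$, $\sigma=\lambda=\mu=1$, $\alpha,\beta>1$ and
\[
  \beta_c:=\max\Bigl\{\frac{n+4}{2}-\alpha,\ \frac n2(\alpha-1)\Bigr\}.
\]
If $\beta<\beta_c$, then \eqref{prob} has solutions which blow up in finite time.
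If $\beta>\beta_c$, it has none.
\end{cor}

Indeed, the maximum is attained by the first entry for $\alpha<2$ and by the second for $\alpha\ge2$,
and $\beta>\beta_c$ is equivalent to \eqref{eq:bcl}. As $\beta_c>\frac n2$ for $\alpha\ne2$, the question
from \cite{BCL1} has a positive answer, except possibly at the single point $(\alpha,\beta)=(2,\frac n2)$.
We do not decide the borderline $\beta=\beta_c$ beyond \eqref{eq:crit} and Proposition~\ref{pr:large},
nor whether the second condition in \eqref{eq:bcl} is optimal for $\sigma>1$.

\paragraph{Main ideas.}
We work with the averaged form $z(r,t)=r^{-n}\int_0^r\rho^{n-1}u(\rho,t)\dd\rho$
of the mass function of J\"ager and Luckhaus \cite{JL}; cf.\ \cite{BCKSV,SW}.
As in \cite{Fuest}, the inequality $u\le nz$ between the density and its mean serves to
compare the source with the aggregation term. On its own, it only gives $u\le Cr^{-n}$.
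To reach $\beta_c$ we need the correct size of $\intom u^\beta$, and hence both the profile
and the rate of blow-up. We therefore study the normalized defect in this inequality,
\[
  q:=\frac{nz-u}{r^2z^2}=\frac1r\Bigl(\frac1z\Bigr)_r .
\]
Without a source, $q$ solves a parabolic equation with the constant solution $q\equiv\frac12$.
This constant corresponds to the explicit self-similar solution of \cite{BCKSV} if $n\ge3$
and to the steady states of mass $8\pi$ if $n=2$. The linearization around it has an absorbing
zeroth order term, so that barriers can keep $q$ close to $\frac12$. This yields
$u\le C(u(0,t)^{-1}+r^2)^{-1}$ and an ODE for $u(0,t)$, and then the source is a perturbation
exactly when $\alpha+\beta<\frac{n+4}{2}$. In the plane, the barrier must in addition keep $q$
below $\frac12$ by a small power of $1/u(0,t)$. The argument needs no spectral information
of the kind used in the stability theory of the source-free system \cite{CGMN,CZ,GS}.

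For Theorem~\ref{th:2} we show that $\intom u^\beta$ stays small until blow-up. Here we use a lower
bound for $-u_r$ in the manner of Friedman and McLeod \cite{FM}. Such bounds were applied to nonlocal
scalar equations by Hu and Yin \cite{HY}, and adapted to the source-free Keller--Segel system by Souplet
and Winkler \cite{SW} (see \cite{CS} for sharper profiles).
Our bound has the form $-u_r\ge c\,r\,u^{\gamma}(u/z)^k$. The last factor compensates for
the flattening of $u$ by the drift, and $u\le nz$ gives the source terms the right sign.

After the preliminaries in Section~\ref{sec:pre}, we derive and estimate the equation for $q$
in Section~\ref{sec:q}. Theorem~\ref{th:1} is proved in Section~\ref{sec:agg}
and Theorem~\ref{th:2} in Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:pre}

Throughout, (A) or (B) holds, $n\ge2$, $\sigma,\alpha,\beta\ge1$, $\lambda\ge0$ and $\mu>0$. We put
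\[
  b(t):=\lambda-\mu\intom u^\beta(\cdot,t)\le\lambda .
\]

\begin{lemma}\label{lm:loc}
Let $u_0\not\equiv0$ be smooth, nonnegative and radial. In (A), let $u_0$ and its derivatives be bounded
and integrable; in (B), let $u_0$ be constant near $\partial\Omega$. Then \eqref{prob} has a unique maximal
classical solution with $0\le u\in C^0([0,\tmax);L^1\cap L^\infty)$, and $u$ is unbounded if $\tmax<\infty$.
The function $u$ is radial and positive for $t>0$, and $\nabla u$ is continuous in
$\overline\Omega\times[0,\tmax)$. All spatial derivatives of $u$ and $u_t$ are continuous in the part of
$\Omega\times[0,\tmax)$ where $u>0$. Moreover,
\begin{equation}\label{eq:mass}
  \frac{\mathrm d}{\mathrm dt}\intom u=b\intom u^\alpha .
\end{equation}
In (B), we have $v\ge0$, $\intom v=\intom u$ and $\|v\|_{L^\infty}\le C(\Omega)\|u\|_{L^n}$.
\end{lemma}

\begin{proof}
This is standard; compare \cite{BCL1,BCL2}. Since $\|\nabla v\|_{L^\infty}\le C\|u\|_{L^1\cap L^\infty}$,
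the maps $u\mapsto u^\sigma\nabla v$ and $u\mapsto bu^\alpha$ are Lipschitz on bounded subsets of
$L^1\cap L^\infty$, so that Duhamel's formula can be solved by contraction.
By \eqref{eq:mass}, the $L^1$ norm stays finite as long as $u$ is bounded.
The remaining claims follow from uniqueness, the maximum principle and elliptic and parabolic regularity.
\end{proof}

For a radial function $f$ we write
\[
  \av f(r):=r^{-n}\int_0^r\rho^{n-1}f(\rho)\dd\rho=\int_0^1\tau^{n-1}f(\tau r)\dd\tau .
\]
Then $n\av f(r)$ is the mean of $f$ over $B_r$, and
\begin{equation}\label{eq:av}
  r\av f_r=f-n\av f,\qquad
  \tau^n\av f(\tau r)\le\av f(r)\quad\text{if $f\ge0$ and $\tau\in(0,1]$}.
\end{equation}

\begin{lemma}\label{lm:z}
The functions $z:=\av u$, $G:=\av{u^\alpha}$ and $V:=\kappa\av v$ satisfy $v_r=-r(z-V)$ and
\begin{gather}
  z_t=z_{rr}+\frac{n+1}{r}z_r+u^\sigma(z-V)+bG,\label{eq:z}\\
  -\frac r2z\le V_r\le\frac r2V.\label{eq:Vr}
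\end{gather}
\end{lemma}

\begin{proof}
For the two identities, integrate the equations in \eqref{prob} over $B_r$ and use $u=nz+rz_r$.
Next, $V_r(r)=-\kappa r\int_0^1\tau^{n+1}(z-V)(\tau r)\dd\tau$, so \eqref{eq:Vr} follows from \eqref{eq:av}.
\end{proof}

Since $\partial_{rr}+\frac{d-1}{r}\partial_r$ is the radial Laplacian in $\R^d$,
the origin counts as an interior point in all maximum principle arguments below.

\section{The normalized defect $q$}\label{sec:q}

In this section and the next, $\sigma=1$. For data which are positive near the origin, we set
\[
  y:=\frac1z,\qquad q:=\frac{y_r}{r}=\frac{nz-u}{r^2z^2},\qquad h:=q-\frac12,\qquad
  a(t):=y(0,t)=\frac{n}{u(0,t)} .
\]

\begin{lemma}\label{lm:h}
We have
\begin{gather}
  h_t=h_{rr}+\frac{n+3}{r}h_r+\Bigl(\frac{1-4q}{y}-V\Bigr)rh_r-2q\,\frac{2y-r^2q}{y^2}\,h+E,\label{eq:h}\\
  a'=-\frac{n-2}{2}+(n+2)h(0,t)+naV(0,t)-n^{\alpha-1}b\,a^{2-\alpha},\label{eq:a}
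\end{gather}
where
\[
  E:=(n-2)qV+y^2u\,\frac{V_r}{r}-b\Bigl(2yqG+y^2\frac{G_r}{r}\Bigr).
\]
\end{lemma}

\begin{proof}
As $y_r=rq$ and $y^2u=ny-r^2q$, multiplying \eqref{eq:z} by $-y^2$ gives
\[
  y_t=rq_r+(n+2)q-n+\frac{r^2q(1-2q)}{y}+V(ny-r^2q)-by^2G .
\]
Evaluating at $r=0$ yields \eqref{eq:a}, and applying $\frac1r\partial_r$ yields \eqref{eq:h}.
\end{proof}

We now let $n,\alpha,\beta$ and $m_0$ be as in Theorem~\ref{th:1} and fix three exponents.
\begin{itemize}
  \item In case \eqref{eq:sub}, we pick $\theta\in[\frac34,1)$ with $\theta>\alpha-1+(\beta-\frac n2)_+$
  and put $s:=0$.
  \item In case \eqref{eq:crit}, we put $\theta:=\max\{\frac34,2-\alpha\}$ and $s:=1-\theta$.
  Then $s\le\alpha-1$ and $2(1+s)<n$.
  \item We put $\eps:=\frac{1-\theta}{2}$ if $n=2$ and $\eps:=0$ if $n\ge3$.
\end{itemize}
In all cases, $\max\{\theta,\alpha-1\}<1-\eps$. Two further numbers $\delta\in(0,\frac18]$ and
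$\eta\in(0,\frac14]$ will be chosen in Section~\ref{sec:agg};
if $n=2$, we require $\frac{8\pi}{1-\delta}<m_0$.

Let $q_0:=\frac12$ if $n\ge3$ and $q_0:=\frac{1-\delta}{2}$ if $n=2$. We can then choose $r_0\in(0,1]$ with
$\overline{B_{3r_0}}\subset\Omega$ and $\frac{2}{q_0}|S^{n-1}|(3r_0)^{n-2}<m_0$.
Let $\chi,\chi_1\ge0$ be smooth, radial and supported in $\overline{B_{3r_0}}$, with $\chi\le1$,
$\intom\chi_1=1$, and with $\chi=1$ and $\chi_1=0$ in $B_{2r_0}$. For $a_0\in(0,1]$ we define
\begin{equation}\label{eq:u0}
  u_0:=\chi\,r^{1-n}\Bigl(\frac{r^n}{a_0+q_0r^2/2}\Bigr)_r+m_1\chi_1
  =\chi\,\frac{na_0+(n-2)q_0r^2/2}{(a_0+q_0r^2/2)^2}+m_1\chi_1 .
\end{equation}
The first summand has mass less than $m_0$, and we take $m_1\in(0,m_0)$ such that $\intom u_0=m_0$.
Thus $a(0)=a_0$ and $q(\cdot,0)=q_0$ in $[0,2r_0]$. We call $T\in[0,\tmax)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
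  |h|\le\delta\quad\text{in }[0,r_0]\times[0,T]
  \qquad\text{and}\qquad
  a'\le-\eta a^\eps\quad\text{in }[0,T).
\end{equation}
In particular, $T=0$ is admissible.

Until Theorem~\ref{th:1} is proved, constants $C$ depend on $n,\alpha,\beta$ only. Constants $K$ may depend on
all fixed quantities, but not on $a_0$ or $T$. By $o(1)$ we denote bounds which tend to $0$ as $a_0\to0$,
uniformly in admissible $T$. The letter $\omega$ stands for any bound of the form
\[
  \omega=o(1)\quad\text{in case \eqref{eq:sub}},\qquad
  \omega=C\mu+o(1)\quad\text{in case \eqref{eq:crit}}.
\]
Finally, we write $Y:=a+\frac{r^2}{4}$. The first consequence of \eqref{eq:adm} is a bound for the nonlocal term.

\begin{lemma}\label{lm:b}
Let $a_0$ be small and $T$ admissible. Then $T+\int_0^Ta^{-\theta}\dd t=o(1)$, and for $t\le T$,
\begin{gather}
  |y-Y|\le2\delta Y\quad\text{and}\quad u\le nz\le\frac CY\quad\text{if }r\le r_0,
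  \qquad u\le K\quad\text{if }r\ge r_0,\label{eq:u}\\
  \intom u\le2m_0,\qquad \kappa v\le Ka^{-1/2},\qquad |b|\le\omega\,a^{\alpha-1-\theta-s}.\label{eq:b}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, we have $a\le a_0$ and
\[
  \int_0^Ta^{-j}\dd t\le\frac1\eta\int_0^{a_0}\tau^{-j-\eps}\dd\tau=o(1)
  \qquad\text{for }j\in\{0,\alpha-1,\theta\}.
\]
The bounds for $r\le r_0$ follow from $y=a+\int_0^r\rho q\dd\rho$ and $q\ge0$.
In $\{r>r_0\}$ we have $u_t\le\Delta u-\nabla v\cdot\nabla u+u^2+\lambda u^\alpha$,
and $u\le K$ both at $t=0$ and at $r=r_0$. Since $T=o(1)$, comparison with a solution of
$\bar u'=\bar u^2+\lambda\bar u^\alpha$ completes the proof of \eqref{eq:u}.

In particular $u\le K/a$ in $\Omega$, so that \eqref{eq:mass} gives $\intom u\le m_0e^{o(1)}\le2m_0$.
Together with \eqref{eq:u}, this implies
\[
  \intom u^j\le C(n,j)\,a^{\frac n2-j}+K\qquad\text{for each fixed }j>\frac n2 .
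\]
The choice $j=n$ yields the bound for $v$. In case \eqref{eq:crit} we take $j=\beta$ and obtain
$|b|\le(C\mu+o(1))a^{\alpha-2}$, as claimed. In case \eqref{eq:sub} we take $j$ with
$\max\{\beta,\frac n2\}<j<\frac n2+1+\theta-\alpha$. Then $u^\beta\le u+u^j$ shows that
$|b|\le Ka^{\frac n2-j}\le o(1)\,a^{\alpha-1-\theta}$.
\end{proof}

Next we compare \eqref{eq:h} with its linearization, which involves the operator
\[
  \cL\psi:=\psi_{rr}+\frac{n+3}{r}\psi_r-\frac rY\psi_r-\frac{2a}{Y^2}\psi .
\]

\begin{lemma}\label{lm:E}
Let $a_0$ be small and $T$ admissible. In $[0,r_0]\times[0,T]$,
\begin{gather}
  |E|+V\le\omega\,a^{-\theta}Y^{-s},\label{eq:E}\\
  |h_t-\cL h|\le\frac{C\delta}{Y}\bigl(|h|+|rh_r|\bigr)+\omega\,a^{-\theta}Y^{-s}\bigl(1+|rh_r|\bigr),\label{eq:lin}\\
  \Bigl|a'+\frac{n-2}{2}-(n+2)h(0,t)\Bigr|\le\omega\,a^{1-\theta-s}.\label{eq:ap}
\end{gather}
\end{lemma}

\begin{proof}
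By \eqref{eq:u}, $u^\alpha\le Ca^{1-\alpha+s}u^{1+s}$. Moreover, $\av{u^{1+s}}\le CY^{-1-s}$.
For $s=0$ this is contained in \eqref{eq:u}. For $s>0$ it follows from
$Y(\tau r,t)\ge\tau^2Y(r,t)$ and $2(1+s)<n$. Hence
\begin{equation}\label{eq:G}
  u^\alpha+G\le Ca^{1-\alpha+s}Y^{-1-s}.
\end{equation}
We claim that
\[
  \frac{|G_r|}{r}=\frac{|u^\alpha-nG|}{r^2}\le Ca^{1-\alpha+s}Y^{-2-s}.
\]
If $r^2\ge a$, then $Y\le2r^2$ and \eqref{eq:G} suffices. If $r^2\le a$, then $Y\le2a$, and the identity
$u=\frac ny-\frac{r^2q}{y^2}$ shows that $|u-\frac na|\le Cr^2a^{-2}$ throughout $B_r$.
The oscillation of $u^\alpha$ over $B_r$ is therefore at most $Cr^2a^{-1-\alpha}$.
Since $nG$ is the mean of $u^\alpha$ over $B_r$, the claim follows.

By \eqref{eq:Vr}, $u\le nz$ and $Y\le2$, we also have $y^2u|V_r|/r\le C(1+V)$. Altogether,
\[
  |E|+V\le C(1+V)+C|b|\,a^{1-\alpha+s}Y^{-s}.
\]
As $\theta\ge\frac34$, \eqref{eq:b} now implies \eqref{eq:E}. In the same way, \eqref{eq:ap} follows from
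\eqref{eq:a}. Finally, $|h|\le\delta$ and $|y-Y|\le2\delta Y$ give $|2y-r^2q-2a|\le8\delta Y$, and so
\[
  \Bigl|\frac{1-4q}{y}+\frac1Y\Bigr|+\Bigl|2q\,\frac{2y-r^2q}{y^2}-\frac{2a}{Y^2}\Bigr|\le\frac{C\delta}{Y}.
\]
Inserting this and \eqref{eq:E} into \eqref{eq:h} proves \eqref{eq:lin}.
\end{proof}

The comparison arguments also need boundary values at $r_0$.
Admissible time intervals are too short for these to change much.

\begin{lemma}\label{lm:bdry}
Let $a_0$ be small and $T$ admissible. Then $|q(r_0,t)-q_0|\le o(1)$ for $t\le T$.
\end{lemma}

\begin{proof}
On $I:=[\frac{r_0}{2},2r_0]$, Lemma~\ref{lm:b} gives $u+z+V+|v_r|\le K$,
because $z$ and $V$ are controlled there by $\intom u$. By \eqref{eq:G} and \eqref{eq:u}, also
$u^\alpha+G\le Ka^{1-\alpha+s}$ on $I$, so that $|b|(u^\alpha+G)+\kappa v\le Ka^{-\theta}$.
The initial values of $u$ and $z$ are bounded in $C^2(I)$ uniformly in $a_0$.
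By \eqref{prob} and \eqref{eq:z}, each of the functions $w=u-u_0$ and $w=z-z(\cdot,0)$ thus satisfies
\[
  |w_t-w_{rr}-Bw_r|\le Ka^{-\theta},\qquad |w|\le K,\qquad w(\cdot,0)=0
\]
in $I\times[0,T]$, with a coefficient $|B|\le K$.
Comparison with $\pm\bigl(K_1(r-r_0)^2+K_2\int_0^ta^{-\theta}\bigr)$, where first $K_1$ and then $K_2$ is taken
large, gives $|w(r_0,t)|\le o(1)$. Since $z(r_0,0)\ge\frac12$ and $q=(nz-u)/(r^2z^2)$, the lemma follows.
\end{proof}

\section{Barriers for $q$: blow-up by aggregation}\label{sec:agg}

We now show that both inequalities in \eqref{eq:adm} improve themselves. The barriers depend on
$\xi:=\frac{r^2}{4a}$. We have $Y=a(1+\xi)$, $\xi_t=-\xi a'/a$, $r\partial_r=2\xi\partial_\xi$ and
\begin{equation}\label{eq:Lxi}
  a\,\cL[\Psi(\xi)]=\xi\Psi''+\Bigl(\frac{n+4}{2}-\frac{2\xi}{1+\xi}\Bigr)\Psi'-\frac{2\Psi}{(1+\xi)^2}.
\end{equation}
For $n\ge3$, the constant term in \eqref{eq:a} drives $a$ to zero, and it is enough to keep $|h|$ small.

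\begin{lemma}\label{lm:n3}
Let $n\ge3$ and $\eta:=\frac14$. There are $\delta,\mu_0>0$, depending only on $n,\alpha,\beta$, such that
if \eqref{eq:cond} holds, $a_0$ is small and $T$ is admissible, then
$|h|\le\frac\delta2$ in $[0,r_0]\times[0,T]$ and $-n\le a'\le-\frac13$ in $[0,T]$.
\end{lemma}

\begin{proof}
Put $\nu:=1-\theta$, $N:=(n+5)(4n+18)^2$ and $\Psi(\xi):=N-(1+\xi)^{-\nu}$.
Using $a'\le-\frac14$, $\Psi'>0>\Psi''$ and $2\Psi\ge N$, we obtain from \eqref{eq:Lxi}
\[
  a(\partial_t-\cL)[\Psi(\xi)]\ge\nu(1+\xi)^{-\nu}\,\frac{\xi-2(n+4)}{4(1+\xi)}+\frac{N}{(1+\xi)^2}
  \ge\frac\nu8(1+\xi)^{-\nu}.
\]
For the last step, note that the first fraction is at least $\frac18$ if $1+\xi\ge4n+18$,
and that otherwise the middle expression is at least $1$.

The function $\psi:=\frac{\delta}{2N}\Psi(\xi)$ satisfies $\frac\delta4\le\psi\le\frac\delta2$ and
$|r\psi_r|\le\delta$. By Lemma~\ref{lm:bdry}, $|h|<\psi$ for $t=0$ and for $r=r_0$.
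Suppose that $\pm h=\psi$ for the first time at $(r,t)\in[0,r_0)\times(0,T]$. At this point,
$\pm h_r=\psi_r$ and $\psi_t-\cL\psi\le\pm(h_t-\cL h)$.
Since $s\le\nu$ and $Y\le2$, we have $a^{-\theta}Y^{-s}\le2a^{-1}(1+\xi)^{-\nu}$. Hence \eqref{eq:lin} yields
\[
  \frac{\delta\nu}{16N}\le C\delta^2+\omega .
\]
This is false if first $\delta$, then $\mu_0$ and then $a_0$ are small enough. Thus $|h|<\psi\le\frac\delta2$.
We may make these choices so that also $(n+2)\delta+\omega\le\frac16$,
and then \eqref{eq:ap} gives the bounds for $a'$.
\end{proof}

For $n=2$, the constant term in \eqref{eq:a} vanishes, and we need a negative upper bound for $h(0,t)$.
It comes from the following profile.

\begin{lemma}\label{lm:Psi}
Let $n=2$. There is a positive $\Psi\in C^\infty([0,\infty))$ with $\Psi(0)=1$ and
\[
  a\,\cL[\Psi(\xi)]=\eps(1+\xi)^{\eps-1},\qquad
  \Psi+|\xi\Psi'|\le C(1+\xi)^\eps,\qquad
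  \eps\Psi-\xi\Psi'\ge1-C(1+\xi)^{\eps-1}.
\]
\end{lemma}

\begin{proof}
The function
\[
  \Psi(\xi):=\frac{(1+\xi)^2}{\xi^2}\int_0^\xi\frac{\tau\bigl(1+(1+\tau)^\eps\bigr)}{(1+\tau)^2}\dd\tau
\]
extends smoothly to $\xi=0$ with value $1$, and it solves
\begin{equation}\label{eq:Psi}
  \xi\Psi'+\frac{2\Psi}{1+\xi}=1+(1+\xi)^\eps .
\end{equation}
For $n=2$, the right-hand side of \eqref{eq:Lxi} is the derivative of the left-hand side of \eqref{eq:Psi}.
This proves the identity. As $\xi\to\infty$, we have $\Psi=\frac1\eps(1+\xi)^\eps+\ln(1+\xi)+O(1)$,
and hence $\xi\Psi'=(1+\xi)^\eps+O(1)$ by \eqref{eq:Psi}. This gives the upper bound.
It also shows that $\eps\Psi-\xi\Psi'\to\infty$, which implies the lower bound.
\end{proof}

\begin{lemma}\label{lm:n2}
Let $n=2$ and assume \eqref{eq:sub}. There are $\delta,\eta>0$ such that if $a_0$ is small and $T$ is admissible,
then $-\frac34\delta\le h<0$ in $[0,r_0]\times[0,T]$ and $a'\le-2\eta a^\eps$ in $[0,T]$.
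\end{lemma}

\begin{proof}
Here $s=0$, $\omega=o(1)$ and $\theta=1-2\eps$. By Lemma~\ref{lm:bdry},
$|h+\frac\delta2|<\frac\delta8$ for $t=0$ and for $r=r_0$.

\emph{Lower bound.} Suppose that $h$ reaches $-\frac58\delta-\int_0^ta^{-\theta}$ for the first time at $(r,t)$.
Then $t>0$, $r<r_0$, and $q(\cdot,t)$ attains its minimum over $[0,r_0]$ at $r$. Therefore
\[
  2y-r^2q=2a+2\int_0^r\rho\bigl(q(\rho,t)-q(r,t)\bigr)\dd\rho>0 .
\]
As $h<0<q$ at this point, \eqref{eq:h} gives $-a^{-\theta}\ge h_t\ge E$, which contradicts \eqref{eq:E}.
Since $\int_0^Ta^{-\theta}=o(1)$, we conclude that $h\ge-\frac34\delta$.

\emph{Upper bound.} Let $\psi:=\eta a^\eps\Psi(\xi)$ with $\Psi$ from Lemma~\ref{lm:Psi}.
Then $\psi+|r\psi_r|\le C\eta Y^\eps$. Given $\delta$, we fix $\eta$ so small that this bound is at most
$\frac\delta4$. In particular, $-h>\psi$ for $t=0$ and for $r=r_0$.
By \eqref{eq:adm} and \eqref{eq:ap}, $-5\delta\le a'\le-\eta a^\eps$. Lemma~\ref{lm:Psi} thus yields
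\[
  \cL\psi=\eps\eta Y^{\eps-1},\qquad
  \psi_t=\eta a^{\eps-1}a'(\eps\Psi-\xi\Psi')\le-\eta^2a^{-\theta}+C\delta\eta Y^{\eps-1}.
\]
At a first point where $-h=\psi$, we would have $-h_r=\psi_r$ and $\cL\psi-\psi_t\le h_t-\cL h$.
By \eqref{eq:lin}, this means
\[
  \eps\eta Y^{\eps-1}+\eta^2a^{-\theta}\le C\delta\eta Y^{\eps-1}+o(1)\,a^{-\theta},
\]
which is false if $C\delta<\eps$ and $a_0$ is small. Hence $h<-\psi$.
In particular $h(0,t)<-\eta a^\eps$, and \eqref{eq:ap} gives
$a'\le-4\eta a^\eps+o(1)\,a^{2\eps}\le-2\eta a^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Take $u_0$ from \eqref{eq:u0} with $a_0$ small. The admissible times form an interval which contains $0$
and is closed in $[0,\tmax)$. By Lemmas~\ref{lm:n3} and~\ref{lm:n2} and the continuity of $h$ and $a'$,
it is also open in $[0,\tmax)$. So every $T<\tmax$ is admissible, and Lemma~\ref{lm:b} shows that $\tmax<\infty$.
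As $u$ is unbounded, $u\le K/a$ and $a$ decreases, we get $a(t)\to0$, that is, $u(0,t)=n/a(t)\to\infty$.
For $n\ge3$, integrating $-n\le a'\le-\frac14$ over $(t,\tmax)$ gives the stated rate.
\end{proof}

We close this section by showing that on the critical line the size of $\mu$ matters.

\begin{prop}\label{pr:large}
Let $\sigma=1$, $n\ge3$, $\alpha\in[1,2)$ and $\alpha+\beta=\frac{n+4}{2}$.
There is $\mu_1=\mu_1(n,\Omega)$ such that for $\mu\ge\mu_1$ all solutions from Lemma~\ref{lm:loc} are global.
\end{prop}

\begin{proof}
Let $j:=n+1$ and $D:=\intom u^{j+\alpha-1}\intom u^\beta$.
Testing with $u^{j-1}$ as in \cite{BCL1,BCL2} and using Young's inequality, we find
\[
  \frac1j\frac{\mathrm d}{\mathrm dt}\intom u^j+\frac{4(j-1)}{j^2}\intom|\nabla u^{j/2}|^2+\mu D
  \le2\intom u^{j+1}+C(\lambda,\alpha)\intom u^j .
\]
H\"older's inequality with exponents $\frac{n+2}{n-2},\frac{n+2}{2},\frac{n+2}{2}$ gives
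\[
  \intom u^{j+1}\le\|u^{j/2}\|_{L^{2n/(n-2)}}^{2n/(n+2)}\,D^{2/(n+2)}.
\]
For large $\mu$, the Sobolev and Young inequalities therefore lead to
$\frac{\mathrm d}{\mathrm dt}\intom u^j\le K\intom u^j$. On bounded time intervals, this bounds $\|u\|_{L^j}$,
then $\|u\|_{L^1}$ by \eqref{eq:mass}, and then $\|\nabla v\|_{L^\infty}$.
So $u\nabla v$ is bounded in $L^j$ and $u^\alpha$ in $L^{j/\alpha}$.
Since $j>n$ and $j/\alpha>\frac n2$, Duhamel's formula and $b\le\lambda$ bound $\|u\|_{L^\infty}$.
\end{proof}

\section{A lower bound for $-u_r$: blow-up by growth}\label{sec:growth}

We now assume the hypotheses of Theorem~\ref{th:2} and fix $\gamma\in(\alpha-1,\alpha)$ with
$n(\gamma-1)>2\beta$. With $c_n:=\frac12(1-2^{-2/n})$, we let $k:=\sigma e^{4\sigma}/c_n$ in (A)
and $k:=1$ in (B), and we put
\[
  p:=\gamma+k,\qquad P:=-\frac{u_r}{r},\qquad \Phi:=u^pz^{-k}.
\]
For a large parameter $H$, we set
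\[
  U(r):=H\Bigl(1+\frac{r^2}{L^2}\Bigr)^{-n},\qquad L^2:=n^{-k}H^{1-\gamma}.
\]
In (A) we take $u_0:=U$. In (B) we take $u_0:=U(R)+\chi\cdot(U-U(R))$, where $\chi$ is smooth and nonincreasing,
equals $1$ in $[0,\frac R2]$ and vanishes near $R$.
In this section, positive constants $c,C$ may depend on all parameters except $H$ and $T$.

Since $u_0$ is nonincreasing, $\Phi(\cdot,0)\le n^ku_0^\gamma$. Moreover,
$-U_r/r=2nL^{-2}U(U/H)^{1/n}\ge n^kU^\gamma$, and in (B) we have $U(\frac R2)\to0$ as $H\to\infty$.
For large $H$, it follows that
\begin{equation}\label{eq:init}
  P\ge\Phi\ \text{ in (A)}\qquad\text{and}\qquad P+2u>\Phi\ \text{ in (B)}\qquad\text{at }t=0 .
\end{equation}
Also, $\intom u_0^j\le CH^{j-n(\gamma-1)/2}\to0$ as $H\to\infty$ for $j\in\{1,\beta\}$.

Inequalities like \eqref{eq:init} are useful because they bound the profile of $u$.

\begin{lemma}\label{lm:prof}
At any time at which $P+3\kappa u\ge\Phi/e$ holds throughout $\Omega$, we have
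\[
  u\le e^{3\kappa r^2/2}\,nz,\qquad z\le Cr^{-\frac{2}{\gamma-1}},\qquad
  \kappa v+V\le\varrho z+C(\varrho)\quad\text{for every }\varrho>0 .
\]
\end{lemma}

\begin{proof}
The function $\tilde u:=e^{-3\kappa r^2/2}u$ is comparable to $u$ and satisfies
$-\tilde u_r\ge cr\tilde u^pz^{-k}$. Its monotonicity gives the first claim,
as well as $z(\rho)\le Cz(r)$ for $\rho\ge r$.
Integrating $(\tilde u^{1-p})_r\ge crz^{-k}$ and using \eqref{eq:av}, we find $u^{p-1}\le Cr^{-2}z^k$.
For the nondecreasing function $m:=r^nz$, this reads
\[
  m_r\le Cr^{n-1-\frac{2+nk}{p-1}}\,m^{\frac{k}{p-1}},\qquad\text{where }\frac{2+nk}{p-1}<n .
\]
Another integration yields $m^{\gamma-1}\le Cr^{n(\gamma-1)-2}$, which is the second claim.

In (B), \eqref{eq:Vr} gives $v=nV+rV_r\le CV$. Since $V(R)=z(R)$, it also gives
\[
  V(r)\le z(R)+\frac12\int_r^R\rho z(\rho)\dd\rho\le C\ell^2z(r)+C(\ell)
\]
for each $\ell\in(0,R)$, as one sees by treating $\rho\le\ell$ and $\rho\ge\ell$ separately.
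\end{proof}

To propagate \eqref{eq:init}, we use the notation
\[
  \cQ:=\partial_t-\partial_{rr}-\frac{n+1}{r}\partial_r-\sigma u^{\sigma-1}(z-V)\,r\partial_r,\qquad
  W:=\sigma u^{\sigma-1}z,\qquad X:=-\frac{ru_r}{u},\qquad \zeta:=-\frac{rz_r}{z}=n-\frac uz .
\]

\begin{lemma}\label{lm:Q}
Let $g:=W\bigl(2-\zeta-(\sigma-1)X\bigr)+(\sigma+1)u^\sigma+\alpha bu^{\alpha-1}+(n-2)V-2\kappa v$. Then
\begin{equation}\label{eq:QP}
  \cQ P=gP-\kappa u(z-V),\qquad \cQ u=2P+u^{\sigma+1}+bu^\alpha-\kappa uv .
\end{equation}
Whenever $b\ge0$, the quantity $S:=g-\cQ\Phi/\Phi$ satisfies
\begin{equation}\label{eq:S}
\begin{split}
  S\ge{}&W\bigl(2+(k-1)\zeta-(\sigma-1)X\bigr)+b\bigl(k(nz)^{\alpha-1}-(p-\alpha)u^{\alpha-1}\bigr)\\
  &+(\sigma+1-\gamma)u^\sigma-\frac{2pP}{u}-C(\kappa v+V).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\sigma=1$ if $\kappa\ne0$. The second identity in \eqref{eq:QP} is the first equation of
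\eqref{prob}, and the first identity results from applying $-\frac1r\partial_r$ to that equation.
By \eqref{eq:z},
\[
  \cQ z=(u^\sigma+W\zeta-nV)z+bG .
\]
As $p\ge k+1$, the map $(u,z)\mapsto u^pz^{-k}$ is convex, so that $\cQ\Phi/\Phi\le p\,\cQ u/u-k\,\cQ z/z$.
Inserting the above formulas and Jensen's inequality $G\ge z(nz)^{\alpha-1}$ gives \eqref{eq:S}.
\end{proof}

Note that $0<p-\alpha<k$, and that the third summand in \eqref{eq:S} can be negative only if $\sigma<\alpha-1$.
In the next two lemmata, we consider $T\in[0,\tmax)$ such that
\begin{equation}\label{eq:boot}
  \intom u\le m_*\quad\text{and}\quad\intom u^\beta\le\frac{\lambda}{2\mu}\qquad\text{in }[0,T],
\end{equation}
where $m_*\in(0,1]$. Then $\frac\lambda2\le b\le\lambda$ in $[0,T]$. We begin with the whole space.

\begin{lemma}\label{lm:A}
Assume (A) and let $m_*:=1$. There is $M>0$, independent of $H$ and $T$,
such that \eqref{eq:boot} implies $P\ge e^{-Mt}\Phi$ for $t\le T$.
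\end{lemma}

\begin{proof}
In $\R^n\times[0,T]$, $u$ solves a linear parabolic equation with bounded coefficients.
By comparison, it lies between two positive multiples of $(1+r^2)^{-n}$,
and local gradient estimates then show that $u_r/u$ is bounded.
Hence $P$, $g$ and the drift $Wr$ are bounded, with bounds that may depend on $H$ and $T$.
The maximum principle applied to $\cQ P=gP$ gives $P\ge0$.
Consequently $u\le nz$, $0\le\zeta<n$ and $\Phi\le n^ku^\gamma$.

By continuity of $P/\Phi$ on $[0,1]\times[0,T]$, it suffices to prove the lemma under the additional assumption
\begin{equation}\label{eq:slack}
  P\ge\tfrac12e^{-Mt}\Phi\qquad\text{in }[0,1]\times[0,T].
\end{equation}
Let $J:=P-e^{-Mt}\Phi$, and consider a point $(r,t)$ at which $J<0$.
There, $X\le e^{-Mt}r^2u^{p-1}z^{-k}$. We claim that the first summand in \eqref{eq:S} is at least $-C$.

If $r\ge1$, then $z\le r^{-n}$ by \eqref{eq:boot}, and so $WX\le Cr^2z^{\sigma+\gamma-1}\le C$.

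If $r\le1$, the monotonicity of $u$ yields $\tau^nz(\tau r)\le z(r)-\frac1n(1-\tau^n)u(r)$, that is,
\[
  z(\tau r)\le z(r)\Bigl(1+\frac\zeta n(\tau^{-n}-1)\Bigr)\qquad\text{for }\tau\in(0,1].
\]
By \eqref{eq:slack}, $(u^{1-p})_r\ge\frac{p-1}{2}e^{-Mt}rz^{-k}$. Integrating this over $(0,r)$ leads to
\[
  X\le\frac{2}{(p-1)I},\qquad
  I:=\int_0^1\tau\Bigl(1+\frac\zeta n(\tau^{-n}-1)\Bigr)^{-k}\dd\tau
  \ge\max\Bigl\{\frac{1}{2+nk},\,c_ne^{-k\zeta/n}\Bigr\}.
\]
The first lower bound for $I$ uses $\zeta\le n$, and the second comes from $\tau\ge2^{-1/n}$. Thus
$X\le\min\{2n,\frac{2}{c_nk}e^{k\zeta/n}\}$. If $k\zeta\ge4n\sigma$, then
$(k-1)\zeta\ge2n\sigma\ge(\sigma-1)X$. Otherwise $X\le\frac2\sigma$ by the choice of $k$.
In both cases the first summand in \eqref{eq:S} is nonnegative, and the claim is proved.

Since moreover $P/u\le Cz^{\gamma-1}$ at our point, \eqref{eq:S} and $u\le nz$ give
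\[
  S\ge\frac\lambda2(\alpha-\gamma)(nz)^{\alpha-1}-(\gamma-\sigma-1)_+(nz)^\sigma-Cz^{\gamma-1}-C .
\]
The right-hand side does not involve $M$ and is bounded below as a function of $z>0$.
We choose $M$ such that it is at least $-M$. Then $\cQ J=gJ+e^{-Mt}\Phi(S+M)\ge gJ$ wherever $J<0$.
As $J$ is bounded and $J(\cdot,0)\ge0$, the maximum principle yields $J\ge0$.
\end{proof}

In the ball, the term $-u(z-V)$ in \eqref{eq:QP} may destroy radial monotonicity.
For $n\ge3$, adding a multiple of $u$ to $P$ compensates for it.

\begin{lemma}\label{lm:B}
Assume (B). There are $m_*\in(0,1]$ and $M>0$, independent of $H$ and $T$,
such that \eqref{eq:boot} and $T\le\frac1M$ imply $P+(2+Mt)u>\Phi$ for $t\le T$.
\end{lemma}

\begin{proof}
Let $\Lambda:=2+Mt\in[2,3]$. By \eqref{eq:init}, $J:=P+\Lambda u-\Phi$ is positive initially.
Suppose that it vanishes for the first time at $(r,t)$. At time $t$, Lemma~\ref{lm:prof} applies,
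so that $\Phi/u=u^\gamma/z\le Cz^{\gamma-1}$. Since $P(R,t)=0$ and $z(R,t)\le Cm_*$,
we have $J(R,t)>0$ if $m_*$ is small. Hence $r<R$, and $\cQ J\le0$ at $(r,t)$.
Inserting $P=\Phi-\Lambda u$ into \eqref{eq:QP}, we obtain
\begin{equation}\label{eq:touch}
  0\ge\frac{\cQ J}{u}\ge M+\frac{u^\gamma}{z}S+\Lambda\Bigl(\frac{\cQ u}{u}-g\Bigr)-z .
\end{equation}
We use Lemma~\ref{lm:prof} and $-3\le P/u\le Cz^{\gamma-1}$ to estimate the terms on the right.
First, as $n\ge3$ and $\alpha\ge2$,
\[
  \frac{\cQ u}{u}-g=\frac{2P}{u}+(n-2)(z-V)+v-2u-(\alpha-1)bu^{\alpha-1}\ge\frac z2-C(1+u^{\alpha-1}).
\]
Second, if $z$ exceeds a sufficiently large constant $Z$, then $r$ is small and $u/(nz)\le e^{3r^2/2}$ is
at most slightly larger than $1$. In this case \eqref{eq:S} gives $S\ge cz^{\alpha-1}$.
If $z\le Z$, then $S\ge-C$, and $u$ and $u^\gamma/z$ are bounded. In both cases,
\[
  \frac{u^\gamma}{z}S\ge cu^{\gamma+\alpha-2}-C .
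\]
Now \eqref{eq:touch} implies $M\le C(1+u^{\alpha-1})-cu^{\gamma+\alpha-2}$.
Because $\gamma>1$, the right-hand side is bounded above independently of $u$ and $M$.
For large $M$ this is a contradiction.
\end{proof}

The resulting profile belongs to $L^\beta$ near the origin, which allows us to remove the assumption
\eqref{eq:boot}.

\begin{lemma}\label{lm:close}
There is $T_*\in(0,\frac1M]$ such that for all large $H$, \eqref{eq:boot} and the estimates of
Lemma~\ref{lm:prof} hold on $[0,T]$ whenever $T<\min\{T_*,\tmax\}$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:boot} holds for some $T\le\frac1M$; for large $H$, it does for $T=0$.
By Lemma~\ref{lm:A} or~\ref{lm:B}, Lemma~\ref{lm:prof} applies on $[0,T]$.
For small $\ell>0$, we test the first equation in \eqref{prob} with a smooth cut-off function which vanishes
in $B_{\ell/2}$ and equals $1$ outside $B_\ell$. Since $u+|\nabla v|\le C(\ell)$ outside $B_{\ell/2}$
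and $\intom u\le1$, we obtain $\int_{\Omega\setminus B_\ell}u\le\intom u_0+C(\ell)T$. Hence
\[
  \intom u^j\le C\ell^{\,n-\frac{2j}{\gamma-1}}+C(\ell)\Bigl(\intom u_0+T\Bigr)
  \qquad\text{in $[0,T]$ for }j\in\{1,\beta\}.
\]
The powers of $\ell$ are positive. We choose first $\ell$ small, then $T_*$ small and $H$ large.
If $T\le T_*$, both inequalities in \eqref{eq:boot} are then strict, and the lemma follows by continuity.
\end{proof}

It remains to apply Kaplan's argument \cite{Kaplan}.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $H$ be large, so that in particular $L<1$, and $L<\frac R2$ in (B). For $t<\min\{T_*,\tmax\}$,
Lemma~\ref{lm:close} gives $b\ge\frac\lambda2$ and $u^\sigma v_r\le Cru$;
indeed, $v_r\le0$ in (A), and $v_r=r(V-z)\le Cr$ in (B).
The function $\varphi:=(1-r^2/L^2)_+^2\in C^{1,1}(\overline\Omega)$ is nonincreasing and satisfies
\[
  \Delta\varphi+Cr\varphi_r\ge L^{-2}\bigl(8-C\sqrt\varphi\bigr)\ge-CL^{-2}\varphi\qquad\text{in }B_L .
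\]
By Jensen's inequality, $F:=\intom u\varphi\big/\intom\varphi$ therefore fulfills
\[
  F'\ge\frac\lambda2F^\alpha-CH^{\gamma-1}F,\qquad F(0)\ge2^{-n}H .
\]
Since $\gamma<\alpha$, for large $H$ the function $F$ increases and obeys $F'\ge\frac\lambda4F^\alpha$.
Thus $\min\{T_*,\tmax\}\le CH^{1-\alpha}$. As $T_*$ does not depend on $H$,
we conclude that $\tmax\le CH^{1-\alpha}$ for large $H$. By Lemma~\ref{lm:loc}, $u$ is unbounded.
\end{proof}

\end{document}
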